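# A short proof of the Daniel–Ma theorem on the characteristic Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniel and Ma proved that the characteristic Laplacian of a non-involutive holomorphic distribution never preserves the bigrading of forms. We deduce this in a few lines from the Leibniz rule, without connections or Kähler identities. The same identity leads to a necessary and sufficient condition for the bigrading to be preserved, which completes the answer to a question of Green, Griffiths and Kerr. We also give a short proof that the characteristic Laplacian of a complex contact threefold is not hypoelliptic for any Hermitian metric.

## 1. Introduction

Let $M$ be a Hermitian manifold, not necessarily compact, and let $W\subset T^{1,0}M$ be a holomorphic subbundle. The 1-forms vanishing on $W\oplus\overline W$ generate a differential ideal $\mathcal J$. Its orthogonal complement $\mathcal Q$ is bigraded and carries the projected differential $d_Q$. The *characteristic Laplacian* is
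$$\Delta=d_Qd_Q^*+d_Q^*d_Q .$$

Motivated by the characteristic cohomology of period domains, Green, Griffiths and Kerr asked for necessary and sufficient conditions for $\Delta$ to preserve the bigrading (see [DM, Question 0.3]). The main theorem of Daniel and Ma [DM, Theorems 0.4 and 2.1] is the following.

**Theorem A.** *If $W$ is not involutive, then $\Delta$ does not preserve the bigrading. In fact, it does not map $\mathcal Q^{0,1}$ into itself.*

**Previous work.** The only earlier proof I know is that of [DM, §§2.2–2.3]. It has four stages.

1. It expresses $\partial$ and $\bar\partial^*$ in a unitary frame through the Chern connection and its torsion, using formulas from [MM].
2. It restricts these formulas to $W$ by means of the second fundamental form of $W$.
3. It introduces the subbundle of $\Lambda W^*$ defined by $\mathcal J$, together with that subbundle's own second fundamental form.
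4. It shows that the second-order symbol of $\partial_Q\bar\partial_Q^*+\bar\partial_Q^*\partial_Q$ vanishes, computes the first-order symbol, and evaluates that symbol on $(0,1)$-forms.

By a separate argument, Daniel and Ma show that for $W=T^{1,0}M$ the bigrading is preserved exactly when the metric is Kähler [DM, Theorem 0.5]. They record a shorter proof of that case, due to Bryant, based on the Weitzenböck formula [DM, Remark 2.3]. Related characterizations of Kähler metrics go back to Hsiung and Ogawa [O].

**What is new.** The main contribution is the proof of Theorem A in §3. We keep Daniel and Ma's idea of examining the operator in stage 4 on $(0,1)$-forms, but we need none of their computations. The terms involving derivatives of the metric do not have to be evaluated. It is enough that they are linear over functions, and this exhibits the bracket of two sections of $W$ as a section of $W$. Sections 2 and 3 contain the whole proof, starting from the definitions.

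The last two sections are not needed for Theorem A. They recover and strengthen the other two results announced in the introduction of [DM].

Let $W_{\mathbb R}$ be the real distribution underlying $W$. Let $H$ be the mean curvature vector of $W_{\mathbb R}^\perp$. Thus $H$ is the $W_{\mathbb R}$-component of $\sum_a\nabla^{LC}_{e_a}e_a$, where $(e_a)$ is an orthonormal frame of $W_{\mathbb R}^\perp$ and $\nabla^{LC}$ is the Levi-Civita connection.

**Theorem B.** *The following are equivalent.*

- (a) *$\Delta$ preserves the bigrading.*
- (b) *$\Delta$ maps $\mathcal Q^{0,1}$ into itself.*
- (c) *$W$ is involutive, the induced metric on each leaf is Kähler, and $H^{1,0}$ is holomorphic along each leaf.*

For $W=T^{1,0}M$ we have $H=0$, and this is [DM, Theorem 0.5]. The last step of our proof is a leafwise version of the criterion of Munteanu and Wang for weighted Laplacians [MW, Proposition 1.1].

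**Proposition C.** *On every complex contact threefold, for every Hermitian metric, $\Delta$ is not hypoelliptic in degree $2$.*

This was shown for two particular kinds of metric in [DM, Example 1.10], following a real example of M. Taylor. Taking the contact manifold $\mathbb{CP}^3$ gives [DM, Proposition 0.2].

## 2. Definitions

Functions and forms are smooth and complex valued. Extend the metric $g$ complex bilinearly. Write $X^\flat=g(X,\cdot)$, and let $\sharp$ be the inverse of $\flat$. The $L^2$ product of forms is $(\eta,\eta')=\int g(\eta,\overline{\eta'})$.

Let $F\subset\Lambda^{1,0}$ be the annihilator of $W$, and let $(\theta_a)$ be a local holomorphic frame of $F$. Locally, $\mathcal J$ is the algebraic ideal generated by
$$\theta_a,\qquad \bar\theta_a,\qquad d\theta_a,\qquad d\bar\theta_a ,$$
which have types $(1,0)$, $(0,1)$, $(2,0)$ and $(0,2)$. Hence the pointwise orthogonal complement $Q$ of $\mathcal J$ is bigraded.

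Let $\pi$ be the orthogonal projection onto $Q$, and let $\mathcal Q^{p,q}$ be the space of sections of $Q^{p,q}$. Put
$$d_Q=\pi d=\partial_Q+\bar\partial_Q,\qquad \partial_Q=\pi\partial,\qquad \bar\partial_Q=\pi\bar\partial .$$
A star denotes the formal adjoint, and we abbreviate $\delta=\bar\partial_Q^*$.

The rank of $Q$ may jump. As in [DM, §2.3], statements about $\Delta$ are then read on a dense open set where the rank is locally constant. No constant-rank hypothesis is made.

The generators $d\theta_a$ and $d\bar\theta_a$ contribute nothing in bidegrees $(p,q)$ with $p,q\le1$. So on all of $M$ we have the vector bundles
$$Q^{0,0}=\mathbb C,\qquad Q^{1,0}=F^\perp=\overline W^{\,\flat},\qquad Q^{0,1}=W^\flat,\qquad Q^{1,1}=Q^{1,0}\wedge Q^{0,1}.$$
Restriction to $W$ identifies $Q^{1,0}$ with $W^*$, and $(\partial_Qf)(X)=Xf$ for $X\in W$.

The component of $\Delta$ from type $(0,1)$ to type $(1,0)$ is
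$$P=\partial_Q\delta+\delta\,\partial_Q:\ \mathcal Q^{0,1}\longrightarrow\mathcal Q^{1,0}.$$
It involves only the four bundles above, so it is a differential operator with smooth coefficients on all of $M$. If $\Delta$ maps $\mathcal Q^{0,1}$ into itself, then $P$ vanishes on a dense open set, and hence everywhere.

## 3. Proof of Theorem A

### The Leibniz rule

For $\gamma\in Q^{1,0}$, let $\iota_\gamma$ be contraction with $\gamma^\sharp\in\overline W$. It is the adjoint of $\bar\gamma\wedge$. For $X\in W$ and $\beta\in Q^{1,0}$,
$$\iota_\gamma X^\flat=\gamma(X),\qquad \iota_\gamma(\beta\wedge X^\flat)=-\gamma(X)\,\beta. \tag{1}$$
Projecting the Leibniz rule for $\partial$ gives
$$\partial_Q(f\eta)=f\,\partial_Q\eta+\partial_Qf\wedge\eta\qquad(\eta\in\mathcal Q^{0,0}\text{ or }\mathcal Q^{0,1}). \tag{2}$$
Conjugating (2) and taking adjoints gives
$$\delta(f\eta)=f\,\delta\eta-\iota_{\partial_Qf}\,\eta\qquad(\eta\in\mathcal Q^{0,1}\text{ or }\mathcal Q^{1,1}). \tag{3}$$

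### The argument

Let $X,Y$ be smooth sections of $W$, and put $\alpha=X^\flat$. For any function $f$, the rules (1)–(3) give
$$
\begin{aligned}
\partial_Q\delta(f\alpha)&=f\,\partial_Q\delta\alpha+(\delta\alpha)\,\partial_Qf-\partial_Q(Xf),\\
\delta\,\partial_Q(f\alpha)&=f\,\delta\,\partial_Q\alpha-\iota_{\partial_Qf}\,\partial_Q\alpha+\delta(\partial_Qf\wedge\alpha).
\end{aligned}
$$
Adding, we obtain
$$P(f\alpha)-fP\alpha=D(\partial_Qf)-\partial_Q(Xf), \tag{4}$$
where, for $\gamma\in\mathcal Q^{1,0}$,
$$D\gamma=\delta(\gamma\wedge\alpha)+(\delta\alpha)\,\gamma-\iota_\gamma\,\partial_Q\alpha .$$

The last two terms of $D\gamma$ are $C^\infty$-linear in $\gamma$. Applying (3) and (1) to the first term shows that $D(h\gamma)=h\,D\gamma+(Xh)\gamma$ for every function $h$. Therefore the expression $X(\gamma(Y))-(D\gamma)(Y)$ is $C^\infty$-linear in $\gamma$. Since $Q^{1,0}\cong W^*$, there is a section $V$ **of $W$** such that
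$$X(\gamma(Y))-(D\gamma)(Y)=\gamma(V)\qquad\text{for all }\gamma\in\mathcal Q^{1,0}. \tag{5}$$

Evaluate (4) on $Y$, and use (5) with $\gamma=\partial_Qf$:
$$\big(P(f\alpha)-fP\alpha\big)(Y)=XYf-Vf-YXf=\big([X,Y]-V\big)f. \tag{6}$$

If $\Delta$ maps $\mathcal Q^{0,1}$ into itself, then $P=0$. As $f$ is arbitrary, (6) gives $[X,Y]=V$, which is a section of $W$. So $W$ is involutive. $\qquad\blacksquare$

**Remark.** Formula (6) also gives explicit forms whose type is not preserved. If $[X,Y]_x\notin W_x$, choose $f$ with $f(x)=0$, $df_x|_{W_x}=0$ and $df_x([X,Y])=1$. Then $\big(P(fX^\flat)\big)(Y)=1$ at $x$, whatever the metric.

## 4. Proof of Theorem B

Let $\nabla$ be the Chern connection of the Hermitian holomorphic bundle $W$. For sections $X,Y,Z$ of $W$ with $Z$ holomorphic, it satisfies
$$Y\,g(X,\bar Z)=g(\nabla_YX,\bar Z). \tag{7}$$

**Lemma.** *The section $V$ in (5) is $\nabla_XY-\nabla_YX$.*

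*Proof.* We first show that, for $\gamma\in\mathcal Q^{1,0}$,
$$(\partial_QX^\flat)(Y,\gamma^\sharp)=\gamma(\nabla_YX). \tag{8}$$
Both sides are tensorial in $Y$ and $\gamma$. We may therefore assume that $\gamma^\sharp=\bar Z$ and that $Y,Z$ are local holomorphic sections of $W$. Forms in $\mathcal J$ vanish on $(Y,\bar Z)$, so the left side equals $dX^\flat(Y,\bar Z)$. Since $g(X,Y)=0$ and $[Y,\bar Z]=0$, this is $Y\,g(X,\bar Z)$. Now (7) gives (8).

Next let $\gamma$ have compact support. By adjointness and (8), the three terms of $(D\gamma)(Y)$ satisfy
$$
\begin{aligned}
\int\big(\delta(\gamma\wedge\alpha)\big)(Y)&=\int g(\gamma\wedge X^\flat,\partial_QY^\flat)=\int(\partial_QY^\flat)(\gamma^\sharp,X)=-\int\gamma(\nabla_XY),\\
\int(\delta\alpha)\,\gamma(Y)&=\int g\big(X^\flat,\partial_Q(\gamma(Y))\big)=\int X(\gamma(Y)),\\
-(\iota_\gamma\partial_Q\alpha)(Y)&=\gamma(\nabla_YX).
\end{aligned}
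$$
Integrating (5) therefore gives $\int\gamma(V)=\int\gamma(\nabla_XY-\nabla_YX)$. Since $\gamma$ is arbitrary, the lemma follows. $\square$

Clearly (a) implies (b).

**Step 1: (b) implies that $W$ is involutive with Kähler leaves.** By Theorem A, $W$ is involutive. By the holomorphic Frobenius theorem, there are local holomorphic coordinates $(z,w)$ in which $W$ is spanned by the fields $Z_j=\partial/\partial z_j$.

Since $P=0$, formula (6) and the lemma give $\nabla_{Z_j}Z_k=\nabla_{Z_k}Z_j$. By (7),
$$Z_j\,g(Z_k,\bar Z_l)=Z_k\,g(Z_j,\bar Z_l).$$
This is the Kähler condition on the leaves $w=\text{const}$.

**Step 2: the Laplacian of a foliation.** From now on, assume only that $W$ is involutive with Kähler leaves. It remains to show that (a) and (b) are each equivalent to the condition on $H$ in (c).

In the coordinates $(z,w)$, the ideal $\mathcal J$ is generated by the forms $dw_a$ and $d\bar w_a$. So restriction to the leaves $L$ identifies $Q$ isometrically with the bundle of leafwise forms, and identifies $d_Q$ with the leafwise differential $d_L$.

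Write the Riemannian measure of $M$ as $e^{-\phi}\,dv_L\,d\lambda(w)$, where $dv_L$ is the Riemannian measure of the leaf and $\lambda$ is Lebesgue measure. For a real vector field $U$ tangent to the leaves,
$$-U\phi=\operatorname{div}_MU-\operatorname{div}_LU=\sum_a g(\nabla^{LC}_{e_a}U,e_a)=-g(U,H).$$
Thus $H$ is the leafwise gradient of $\phi$. By Fubini's theorem,
$$d_Q^*=e^{\phi}d_L^*e^{-\phi}=d_L^*+i_H,$$
where $i_H$ is contraction with $H$. Cartan's formula now gives
$$\Delta=\Delta_L+\mathcal L_H ,$$
where $\Delta_L$ is the Hodge Laplacian of the leaves and $\mathcal L_H$ is the leafwise Lie derivative.

**Step 3: the condition on $H$.** The Hodge Laplacian of a Kähler manifold preserves bidegrees [GH, Chapter 0, §7]. So only $\mathcal L_H$ matters.

The operator $\mathcal L_H$ is a real derivation of the algebra of leafwise forms. Hence it preserves all bidegrees if and only if it preserves type $(0,1)$. The latter holds if and only if each form
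$$\mathcal L_H\,d\bar z_j=d_L(H\bar z_j)$$
has type $(0,1)$. This says that each function $Hz_j$ is holomorphic in $z$, that is, that $H^{1,0}$ is holomorphic along the leaves. $\qquad\blacksquare$

**Example.** The condition on $H$ cannot be dropped, even for compact $M$. Take a product of two elliptic curves with metric $|dz|^2+e^{-\phi(z)}|dw|^2$, where $\phi$ is real and nonconstant, and let $W$ be spanned by $\partial/\partial z$. The leaves are flat. The field $H=\operatorname{grad}\phi$ has a zero on each leaf without vanishing identically. Holomorphic vector fields on an elliptic curve are constant, so $H^{1,0}$ is not holomorphic, and $\Delta$ does not preserve the bigrading.

## 5. Proof of Proposition C

Let $\dim_{\mathbb C}M=3$, and let $W$ be locally the kernel of a holomorphic form $\theta$ with $\theta\wedge d\theta\neq0$. The restriction of $d\theta$ spans $\Lambda^2W^*$. So $\mathcal J$ contains all forms of types $(2,0)$ and $(0,2)$, and hence all 3-forms. Thus $Q$ has constant rank, and $\Delta=d_Qd_Q^*$ in degree $2$.

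By straightening a nowhere vanishing local holomorphic section of $W$, we obtain an open set $\Omega$ and a smooth complex curve $C$, closed in $\Omega$ and tangent to $W$. Define a distributional section $u$ of $Q^2$ over $\Omega$ by
$$(\eta,u)=\int_C\eta$$
for compactly supported sections $\eta$ of $Q^2$.

Forms in $\mathcal J$ pull back to zero on $C$. So, by Stokes' theorem,
$$(\eta,\Delta u)=\int_Cd_Qd_Q^*\eta=\int_Cd(d_Q^*\eta)=0 .$$
Hence $\Delta u=0$.

Let $\omega$ be the fundamental form of the metric, and let $\chi\ge0$ be a cutoff function in $\Omega$ that is not identically zero on $C$. Then $(\chi\,\pi\omega,u)=\int_C\chi\omega>0$. Thus $u$ is nonzero and supported on a set of measure zero, so it is not smooth. Therefore $\Delta$ is not hypoelliptic. $\qquad\blacksquare$
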